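# Explicit isolating discs for all poles of the tritronquée solution of Painlevé I

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adali and Tanveer rigorously located the first real pole of the tritronquée solution. We locate every pole. We give explicit, pairwise disjoint discs, indexed by pairs of positive integers, such that each disc contains exactly one pole and there are no other poles. We also give a second approximation with an explicit error bound, and an iteration converging geometrically to each pole. Finally, we reduce the Adali–Tanveer error bounds by a factor of 10 for the solution and by a factor of 20 for the first pole.

## 1. Known and new results

Let $y$ be the tritronquée solution of
$$y''+6y^2=x,\qquad y=\sqrt{x/6}\,\bigl(1+o(x^{-5/8})\bigr)\quad(x\to+\infty).$$
The best previous results on its poles that I know of are these.

* Costin, Huang and Tanveer [CHT] proved that there are no poles with $|\arg x|\le4\pi/5$ or $|x|<37/20$.
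* Adali and Tanveer [AT] proved that the first real pole lies within $4.1\cdot10^{-6}$ of $x_0=-770766/323285=-2.38416876\ldots$. They gave an explicit function $y_0$ with $|y-y_0|\le2.35\cdot10^{-5}$ and $|y'-y_0'|\le1.16\cdot10^{-4}$ on $D=[x_0+0.7,\infty)\cup\{|x-x_0|=0.7\}$. For the assertion that the pole nearest the origin is real, they refer to [JK].
* Masoero [M1, M2] showed that solutions of the Bohr–Sommerfeld–Boutroux system approximate poles when the two quantum numbers tend to infinity with $(2n-1)/(2m-1)$ fixed. In [M3] he labelled the poles by line complexes and matched the two labellings for large indices.
* Asymptotic expansions are known for the real poles [LLW, LJL] and for the first array of poles along the edge of the pole sector [CCH]. Costin and Dunne [CD] computed poles to high precision, without proved error bounds.

These asymptotic results have no explicit constants or thresholds, so they do not enclose any particular pole.

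For integers $n,m\ge1$, put $\nu=2n-1$ and $\mu=2m-1$. Define
$$F(t)=\int_0^1\sqrt{1-st}\;d\sigma(s),\qquad d\sigma=\tfrac8\pi\sqrt{s(1-s)}\,ds .$$
Section 3 shows that there is a unique $t$ with $\pi/2<\arg t<\pi$ and
$$t^{3/2}F(t)/F(1/t)=-\nu/\mu .$$
With principal branches, put $\beta=(2i\nu/F(t))^{2/5}t^{-4/5}$, $\alpha=t\beta$, and
$$a_{n,m}=\tfrac23(\alpha^2-\alpha\beta+\beta^2),\qquad g=\tfrac4{27}(\alpha+\beta)(2\alpha-\beta)(\alpha-2\beta),\qquad \delta_{n,m}=-\frac{9g}{2(8a_{n,m}^3-27g^2)} .$$
The $a_{n,m}$ are the Bohr–Sommerfeld–Boutroux points.

**Theorem 1.**

(a) *The discs*
$$B_{n,m}=\Bigl\{x:\ |x-a_{n,m}|\le\frac{|a_{n,m}|}{4\nu\mu}\Bigr\},\qquad n,m\ge1,$$
*are pairwise disjoint. Each contains exactly one pole $p_{n,m}$ of $y$, and $y$ has no other poles.*

(b) *For all $n,m\ge1$,*
$$|p_{n,m}-a_{n,m}-\delta_{n,m}|\le\frac{2\,|a_{n,m}|}{3\,\nu\mu\min(\nu,\mu)^2}.$$

(c) *The iteration of Section 5 produces numbers $a^{(j)}$, $j\ge0$, with*
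$$|a^{(j)}-p_{n,m}|\le3|a_{n,m}|\Bigl(\frac{0.84}{\nu\mu}\Bigr)^j .$$

(d) *The real poles are exactly $p_{1,1}>p_{2,2}>\cdots$. The only pole in $|x|\le3$ is $p_{1,1}$.*

For example, the $n$-th real pole satisfies
$$\bigl|p_{n,n}-a_{1,1}\nu^{4/5}-\delta_{1,1}\nu^{-6/5}\bigr|\le1.9\,\nu^{-16/5}\qquad\text{for every }n\ge1 .$$
For orientation only, $a_{1,1}\approx-2.3476$ and $\delta_{1,1}\approx-0.0424$.

**Theorem 2.** *We have $|p_{1,1}-x_0|\le2\cdot10^{-7}$. On $D$,*
$$|y-y_0|\le2.35\cdot10^{-6},\qquad |y'-y_0'|\le1.16\cdot10^{-5}.$$

Theorem 1 is the main result. Its proof uses exact quantization conditions, in the spirit of Voros [V]. Lemma 4 controls them uniformly, even when two turning points nearly collide, and a count of zeros shows that no pole is missed. The theorem of [AT] is used only for $(n,m)=(1,1)$.

Theorem 2 uses intermediate numerical bounds from [AT], which I quote in Section 7 and have not recomputed. Decimal bounds are rounded in the safe direction throughout.

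## 2. Standard facts

Consider
$$\psi''=Q\psi,\qquad Q(\lambda)=4\lambda^3-g_2\lambda-g_3,\qquad a=g_2/2 .$$
For $k\in\mathbb Z/5$, let $S_k=\{|\arg\lambda-2\pi k/5|<\pi/5\}$, and let $\psi_k$ be a nonzero solution decaying in $S_k$.

**(F1)** [S] In closed subsectors of $|\arg\lambda-2\pi k/5|<3\pi/5$, $\psi_k$ is uniformly asymptotic to a multiple of $Q^{-1/4}\exp(\pm\int\sqrt Q\,d\lambda)$. This relation may be differentiated. The solutions $\psi_k$ and $\psi_{k+1}$ are independent.

**(F2)** [M1; M3, §3] Call $Q$ *admissible* if $\psi_1\propto\psi_{-2}$ and $\psi_{-1}\propto\psi_2$. Then $Q\mapsto a$ is a bijection from the admissible cubics onto the poles of $y$. (The solution in those papers is $-y$.)

**(F3)** [N; M3, §§4–5] A ratio $f$ of independent solutions has no critical points. It has exactly five logarithmic tracts, one for each $S_k$, and it is a covering over the complement of its asymptotic values. Its labelled line complex determines it up to an affine change of $\lambda$.

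**(F4)** Put $w=2\int\sqrt Q\,d\lambda$, and call the curves $\operatorname{Im}w=\text{const}$ trajectories. Let $\mathcal C$ be the set of cubics with simple roots $e_0,e_+,e_-$ such that

* the three trajectories from $e_0$ end in $S_0,S_2,S_{-2}$;
* the three trajectories from $e_\pm$ end in $S_0,S_{\pm1},S_{\pm2}$.

These trajectories cut the plane into five half-planes and two strips $\Sigma_\pm$. The strip $\Sigma_\pm$ runs from $S_{\pm2}$ to $S_0$. Normalize $w$ on the strips by $w(e_0)=0$ and $\operatorname{Re}w\to+\infty$ in $S_0$, and put $Z_\pm=w(e_\pm)$. Then $\mathcal C$ is open, and $(Z_+,Z_-)$ maps it biholomorphically onto $\{\operatorname{Im}Z_+>0>\operatorname{Im}Z_-\}$. This is the usual parametrization by regluing strips; see [BS, Proposition 4.9].

## 3. Cubics with prescribed periods

For $t=e^\tau$ with $\theta=\operatorname{Im}\tau\in[\pi/2,3\pi/2]$, put
$$h(\tau)=\tfrac32\tau-i\pi+\log F(t)-\log F(1/t).$$
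Here $\operatorname{Re}t\le0$, and $\sigma$ is a probability measure of mean $1/2$. Hence
$$1\le|F(t)|\le(1+|t|/2)^{1/2},\tag{1}$$
and $\arg F(t)$ lies between $0$ and $\frac12\arg(1-t)$. Since $\arg(1-1/t)-\arg(1-t)=\pi-\theta$,
$$2\theta-\tfrac32\pi\le\operatorname{Im}h\le\tfrac32\theta-\pi\qquad(\theta\le\pi).\tag{2}$$
Both inequalities are reversed for $\theta\ge\pi$. Also $\operatorname{Re}h\to\pm\infty$ as $\operatorname{Re}\tau\to\pm\infty$. By the argument principle, $h$ takes each value with imaginary part in $(-\pi/4,5\pi/4)$ exactly once.

Let
$$W=\{Z=(Z_+,Z_-):\ \operatorname{Im}Z_+>0>\operatorname{Im}Z_-,\ \arg Z_+-\arg Z_->3\pi/4\}.$$
For $Z\in W$, solve $h(\tau)=\log Z_+-\log Z_--i\pi$. Define $\log\alpha$ and $\log\beta$, holomorphically in $Z$, by $\log\alpha-\log\beta=\tau$ and the logarithmic form of
$$Z_+=\tfrac\pi2\alpha^2\beta^{1/2}F(t),\qquad Z_-=\tfrac\pi2\beta^2\alpha^{1/2}F(1/t).\tag{3}$$
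Let $Q_Z$ have roots $e_0=-(\alpha+\beta)/3$, $e_+=e_0+\alpha$ and $e_-=e_0+\beta$. Then $a=\frac23(\alpha^2-\alpha\beta+\beta^2)$, and (3) says that $Z_\pm=2\int_{e_0}^{e_\pm}\sqrt{Q_Z}\,d\lambda$ along straight segments. At $Z=(i\pi\nu,-i\pi\mu)$ we have $a=a_{n,m}$ and $g_3=g$.

Put $\omega_\pm=2\int_{e_0}^{e_\pm}d\lambda/\sqrt Q$ and $\eta_\pm=-2\int_{e_0}^{e_\pm}\lambda\,d\lambda/\sqrt Q$. Thus
$$\omega_+=\int_0^1\frac{(\beta-s\alpha)^{-1/2}}{\sqrt{s(1-s)}}\,ds,\qquad \omega_-=\int_0^1\frac{(\alpha-s\beta)^{-1/2}}{\sqrt{s(1-s)}}\,ds .$$
Differentiation and Legendre's relation $\eta_-\omega_+-\eta_+\omega_-=2\pi i$ give
$$dZ_\pm=\eta_\pm\,da-\tfrac12\omega_\pm\,dg_3,\qquad 2\pi i\,da=\omega_+\,dZ_--\omega_-\,dZ_+ .\tag{4}$$

**Lemma 1.** *For $Z\in W$, $Q_Z$ is the element of $\mathcal C$ with periods $Z$.*

*Proof.* Take $\alpha=i$ and $\beta=-i$, so that $Q=4\lambda(\lambda^2+1)$ and $\arg Z_\pm=\pm3\pi/4$. On each quadrant, $w$ is a Schwarz–Christoffel map.

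The image of the first quadrant is bounded by $[0,\infty)$, the segment $[0,Z_+]$, and the ray from $Z_+$ in direction $5\pi/4$. The image of the second is bounded by $-i[0,\infty)$, the same segment, and the ray from $Z_+$ in direction $\pi/4$. These regions contain the right and left halves of $\Sigma_+$. With their reflections, they exhibit the pattern (F4).

Near this point, $Q_Z$ and the parametrization in (F4) invert the same local biholomorphism. Since $W$ is connected, they agree on $W$. ∎

From now on write
$$Z_+=i\pi\nu(1+\xi_+),\qquad Z_-=-i\pi\mu(1+\xi_-),\qquad \|\xi\|:=\max|\xi_\pm|\le R\le0.3 .$$
These points lie in $W$, and we regard $a$ as a function of $\xi$.

**Lemma 2.** *Put $\Lambda_0=1.443$, $\Lambda_{0.05}=1.54$ and $\Lambda_{0.3}=2.34$. For these three values of $R$, and $\|\xi\|\le R$,*
$$\sum_\pm\Bigl|Z_\pm\frac{\partial a}{\partial Z_\pm}\Bigr|\le\Lambda_R|a|,\qquad \Bigl|\frac{a(\xi)}{a(0)}-1\Bigr|\le(1-\|\xi\|)^{-\Lambda_R}-1 .$$

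*Proof.* We have $|\operatorname{Im}h|\le2\arcsin R$. So (2) gives $\theta<\pi$ and
$$c:=-\cos\theta\ge c_R:=\sin\bigl(\tfrac\pi6-\tfrac43\arcsin R\bigr)\in(0,\tfrac12].$$
With $X=|t|+|t|^{-1}\ge2$,
$$|a|=\tfrac23|\alpha\beta|\,(X^2+2cX+4c^2-3)^{1/2}.\tag{5}$$
Also $|\omega_+|\le\pi|\beta|^{-1/2}$ and $|\omega_-|\le\pi|\alpha|^{-1/2}$. By (1), (3) and (4), the sum in the lemma is at most
$$\tfrac\pi4|\alpha\beta|\Bigl(\sqrt{|t|+|t|^2/2}+\sqrt{|t|^{-1}+|t|^{-2}/2}\Bigr)\le\tfrac\pi4|\alpha\beta|\sqrt{X^2+2X-2}.$$
Next,
$$(1+2c_R)^2(X^2+2X-2)\le6(X^2+2c_RX+4c_R^2-3),$$
because equality holds at $X=2$ and the right side grows faster. The first bound therefore holds with the constant $3\pi\sqrt6/(8+16c_R)\le\Lambda_R$. Integrating $d\log a$ from $0$ to $\xi$ gives the second. ∎

**Lemma 3.** *We have $|a_{n,m}|\ge1.93(n+m-1)^{4/5}$, $a_{m,n}=\overline{a_{n,m}}$, and $a_{1,1}\in[-2.81,-1.93]$. The discs $B_{n,m}$ are pairwise disjoint.*

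*Proof.* Take $\xi=0$, allow real $\nu,\mu\ge1$, and put $G=|\alpha|^2+|\beta|^2$.

*Size.* By (2), $2\pi/3\le\theta\le3\pi/4$. So (5) gives $\frac23G\le|a|\le0.805\,G$. By (1) and (3),
$$2\nu\le|\alpha|^2(|\beta|+|\alpha|/2)^{1/2}\le|\alpha|^2(5G/4)^{1/4}.$$
Adding the analogous inequality for $\mu$ gives $2(\nu+\mu)\le(5/4)^{1/4}G^{5/4}$, which yields the lower bound.

Exchanging $\nu$ and $\mu$ replaces $(\alpha,\beta)$ by $(\bar\beta,\bar\alpha)$. For $\nu=\mu=1$ we thus have $\beta=\bar\alpha$, so $a<0$. Moreover $|\alpha|^{5/2}\le2$ by (1), so $|a_{1,1}|\le2.81$.

*Separation of the centres.* Taking arguments in (3) gives $4\arg\alpha+\arg\beta\ge\pi$ and $4\arg\beta+\arg\alpha\le-\pi$. Hence $\arg\alpha\ge\pi/3$ and $\arg\beta\le-\pi/3$. For $s\in[0,1]$ it follows that
$$\arg(\beta-s\alpha)\in[\arg\alpha-\pi,\arg\beta]\subset[-\tfrac{2\pi}3,-\tfrac\pi3],$$
and likewise $\arg(\alpha-s\beta)\in[\frac\pi3,\frac{2\pi}3]$. Since $|\beta-s\alpha|\ge s|\alpha|$,
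$$2\nu=|\alpha|^2\Bigl|\int\sqrt{\beta-s\alpha}\,d\sigma\Bigr|\ge\cos\tfrac\pi{12}\cdot\tfrac{32}{15\pi}|\alpha|^{5/2}.$$
Thus $|\alpha|^{5/2}\le3.05\nu$, and similarly $|\beta|^{5/2}\le3.05\mu$.

The same angle bounds give $|\arg\omega_\pm\mp\pi/4|\le\pi/12$. If $\nu,\mu\le N$, Jensen's inequality gives
$$\operatorname{Re}(e^{\mp i\pi/4}\omega_\pm)\ge\pi\cos\tfrac\pi{12}\,\bigl(\tfrac32(3.05N)^{2/5}\bigr)^{-1/2}\ge1.98N^{-1/5}.$$

Take distinct pairs $(\nu,\mu)$ and $(\nu',\mu')$ of odd positive integers. Let $N$ be the largest of the four, and let $2k=\max(|\nu-\nu'|,|\mu-\mu'|)\ge2$. Integrate $da=-\frac12(\omega_+d\mu+\omega_-d\nu)$ along the segment joining the pairs. The averages of $\omega_+$ and $\omega_-$ make an angle between $\pi/3$ and $2\pi/3$. So the distance between the centres is at least
$$\tfrac{\sqrt3}2\cdot1.98\,kN^{-1/5}>1.7\,kN^{-1/5}.$$

*Radii.* If $\max(\nu,\mu)\ge3$, the radius of $B_{n,m}$ is at most
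$$0.805\cdot3.05^{4/5}\,\frac{\nu^{4/5}+\mu^{4/5}}{4\nu\mu}\le0.71\max(\nu,\mu)^{-1/5}.$$
The final bound also holds for $B_{1,1}$, since $2.81/4<0.71$. Each of the two pairs has maximum at least $\max(1,N-2k)\ge N/(3k)$. So the two radii sum to at most $0.71(1+(3k)^{1/5})N^{-1/5}<1.6\,kN^{-1/5}$. ∎

## 4. Exact quantization with uniform bounds

Put
$$r=\frac14\frac{d\log Q}{dw},$$
and let $\operatorname{dist}(\lambda)$ be the distance from $\lambda$ to the roots of $Q$ in the flat metric $|dw|$.

**Lemma 4.** *For every cubic,*
$$|r|^2\le\frac{169}{980}\operatorname{dist}^{-2},\qquad \Bigl|\frac{dr}{dw}\Bigr|\le\frac{40}{49}\operatorname{dist}^{-2}.$$

*Proof.* Let $e$ be a root nearest to $\lambda$ in the Euclidean metric, and let $e_1,e_2$ be the others. Put $z_j=(\lambda-e)/(\lambda-e_j)$, so that $|z_j|\le1$, and put $v=(d\lambda/dw)/(\lambda-e)$. Then
$$r=\tfrac v4(1+z_1+z_2),\qquad \frac{dr}{dw}=-2r^2-\tfrac{v^2}4(1+z_1^2+z_2^2).$$
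The segment from $\lambda$ to $e$ has flat length $I/|v|$, where
$$I=\int_0^1|(1-s)(1-sz_1)(1-sz_2)|^{1/2}ds .$$
Let $Y=5+2\operatorname{Re}(z_1+z_2)$. Then $|1+z_1+z_2|^2\le Y$ and $|1-sz_1||1-sz_2|\le1-\frac{Y-5}2s+s^2$. The Cauchy–Schwarz inequality for the measure $\sqrt{1-s}\,ds$ gives $I^2\le\frac4{45}(\frac{78}7-Y)$. Therefore
$$\operatorname{dist}^2|r|^2\le\frac{Y(\frac{78}7-Y)}{180}\le\frac{169}{980},\qquad \operatorname{dist}^2\Bigl|\frac{dr}{dw}\Bigr|\le\frac{(Y+6)(\frac{78}7-Y)}{90}\le\frac{40}{49}.\qquad∎$$

Let $\ell_\pm$ be the midline of $\Sigma_\pm$, parametrized by $w=u+Z_\pm/2$, $u\in\mathbb R$. We treat $\ell_+$. For $\ell_-$, replace $\nu$ by $\mu$.

Put $d=\frac12\operatorname{Im}Z_+\ge\frac\pi2\nu(1-R)$ and $b=\frac12|\operatorname{Re}Z_+|\le\frac\pi2\nu R$. We claim that on $\ell_+$,
$$\operatorname{dist}^2\ge d^2+(1-R^2)\max(|u|-b,0)^2.\tag{6}$$
A shortest path to the roots is straight in the coordinate $w$. It cannot enter a half-plane, since it would never leave. Its length is therefore $|w|$, $|w-Z_+|$ or $|w-Z_-|$. The first two cases give (6) at once. In the third, $|\operatorname{Re}Z_-|\le R|Z_-|$ gives
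$$|w-Z_-|^2\ge d^2+|\operatorname{Re}w-Z_-|^2\ge d^2+(1-R^2)(\operatorname{Re}w)^2,$$
and (6) follows. In particular,
$$\int_{\ell_+}\frac{du}{\operatorname{dist}^2}\le\frac1\nu\Bigl(\frac{4R}{\pi(1-R)^2}+\frac2{(1-R)\sqrt{1-R^2}}\Bigr).\tag{7}$$

On $\ell_\pm$, define $\rho$ and $L_\pm$ by
$$\rho(u)=\int_{-\infty}^ue^{s-u}\,r(s)\bigl(1-\rho(s)^2\bigr)\,ds,\qquad L_\pm=\int_{\ell_\pm}r\rho\,du .\tag{8}$$
On $\ell_+$ the following upper bounds hold.

| $R$ | $\nu\Vert r\Vert_\infty$ | $\nu\Vert r\Vert_2^2$ | $\nu\Vert\rho\Vert_\infty$ | $\nu\lvert L_+\rvert$ |
|---|---|---|---|---|
| 0 | 0.265 | 0.345 | 0.29 | 0.375 |
| 0.05 | 0.279 | 0.376 | 0.31 | 0.413 |
| 0.3 | 0.378 | 0.651 | 0.46 | 0.789 |

The bounds on $r$ come from Lemma 4, (6) and (7). The integral operator in (8) then preserves the indicated sup-norm ball and contracts it by a factor at most $0.35$. This defines $\rho$, and $\rho\to0$ at both ends because $r$ does. Young's inequality gives $\|\rho\|_2\le(1+\|\rho\|_\infty^2)\|r\|_2$, which yields the last column. The iteration and the integrals converge locally uniformly in $\xi$, so $L_\pm$ are holomorphic in $\xi$.

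We have $\rho'=-\rho+r(1-\rho^2)$. Substitution shows that along $\ell_\pm$, up to a constant factor,
$$\psi_{\pm2}=Q^{-1/4}(1+\rho)\exp\Bigl(\frac w2+\int_{-\infty}^ur\rho\,ds\Bigr),\qquad \frac{d}{du}\log\psi_{\pm2}=\frac{1-\rho}{2(1+\rho)} .\tag{9}$$
Since $|\rho|<1$, $\log|\psi_{\pm2}|$ has positive derivative along $\ell_\pm$. The same construction from the other end shows that $\log|\psi_0|$ has negative derivative.

**Lemma 5.** *Suppose that*
$$Z_++L_-=i\pi\nu,\qquad Z_-+L_+=-i\pi\mu .\tag{10}$$
*Then $Q_Z$ is admissible. Moreover, $\psi_{-2}$ has exactly $n-1$ zeros on the side of $\ell_-$ containing $e_+$, and $\psi_2$ has exactly $m-1$ zeros on the side of $\ell_+$ containing $e_-$.*

*Proof.* Let $\gamma_+$ be the loop that follows a large arc counterclockwise from $S_0$ to $S_3=S_{-2}$ and returns along $\ell_-$. It encloses $e_0$ and $e_+$, and $\oint_{\gamma_+}\sqrt Q\,d\lambda=Z_+$.

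Continue $\chi_\pm=Q^{-1/4}\exp(\pm\int\sqrt Q\,d\lambda)$ along $\gamma_+$, and normalize
$$\psi_0\sim\chi_-,\qquad\psi_1\sim\chi_+,\qquad\psi_2\sim\chi_-,\qquad\psi_3\sim\chi_+ .$$
Write $[j,k]$ for the Wronskian of $\psi_j$ and $\psi_k$. By (F1), $[0,1]=[2,1]=[2,3]=2$. Hence $\psi_3-\psi_1=\kappa\psi_2$ for a constant $\kappa$.

Around $\gamma_+$, $\log\chi_+$ increases by $Z_+-i\pi$. So (9) and (10) give $[0,3]=2e^{Z_+-i\pi+L_-}=2$, and therefore $\kappa[0,2]=0$. But $[0,2]\ne0$, since $\psi_2$ grows along $\ell_+$. Hence $\psi_3=\psi_1$.

By (F1), it follows that $\psi_3\sim\chi_+$ uniformly on the whole arc. As its radius tends to infinity, the increment of $\log\psi_3$ around $\gamma_+$ tends to $Z_+-i\pi+L_-=2\pi i(n-1)$. The argument principle gives the first count.

The remaining claims follow in the same way from the clockwise loop $\gamma_-$, which returns along $\ell_+$ and has period $Z_-$. ∎

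## 5. Construction of all the poles

Put $\varepsilon=1/(\nu\mu)$. System (10) is the fixed point equation
$$\xi=\Phi(\xi):=\Bigl(\frac{iL_-}{\pi\nu},\,-\frac{iL_+}{\pi\mu}\Bigr).$$
By the table,
$$\|\Phi(\xi)\|\le0.252\,\varepsilon\ \text{ for }\|\xi\|\le0.3,\qquad \|\Phi(\xi)\|\le0.132\,\varepsilon\ \text{ for }\|\xi\|\le0.05 .\tag{11}$$

We use the Earle–Hamilton argument. Rescale the bidisc $\|\xi\|<0.3$ to the unit bidisc, and give it the maximum of the Poincaré metrics $|dz|/(1-|z|^2)$. Put $q=0.84\,\varepsilon$. The map $\Phi/q$ does not increase distances, by the Schwarz–Pick lemma, and multiplication by $q$ contracts them by the factor $q$. So $\Phi$ has a unique fixed point $\xi^*$, and
$$\|\Phi^j(0)-\xi^*\|\le0.3\operatorname{artanh}(0.84)\,q^j\le0.37\,q^j .$$

Define
$$p_{n,m}=a(\xi^*),\qquad a^{(j)}=a(\Phi^j(0)),$$
and let $Q_{n,m}$ be the cubic at $\xi^*$. By Lemma 5 and (F2), $p_{n,m}$ is a pole. By Lemma 2, $a$ has Lipschitz constant at most $2.34\cdot0.7^{-3.34}|a_{n,m}|<7.8|a_{n,m}|$ on the bidisc. This proves the bound in Theorem 1(c).

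**Lemma 6.** *The map $(n,m)\mapsto p_{n,m}$ is a bijection onto the set of poles of $y$.*

*Proof.* We first recall, with proof, Masoero's classification [M3]. We then identify the class of $Q_{n,m}$.

*Classification.* Let $Q$ be admissible. Normalize $f=\text{const}\cdot\psi_{-2}/\psi_0$ so that its asymptotic values are $\infty$ in $S_0$, $0$ in $S_1$ and $S_{-2}$, and $1$ in $S_2$ and $S_{-1}$.

The line complex of $f$ is the planar graph dual to the decomposition of $\mathbb C$ by $f^{-1}(\mathbb R\cup\{\infty\})$. It is connected and trivalent, and the three faces at each vertex carry the three labels $0,1,\infty$. By (F3), its bounded faces are digons, one for each point where $f\in\{0,1,\infty\}$. It has five unbounded faces $O_k$, one for each tract.

Collapse each digon to an edge. The result is a tree with no leaves and five ends, so it has three trivalent vertices. Each of these touches $O_0$, the only unbounded face labelled $\infty$. The triples of faces at these vertices must therefore be
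$$(O_0,O_1,O_2),\qquad(O_0,O_2,O_{-2}),\qquad(O_0,O_{-2},O_{-1}).$$
On each branch, single edges and digons alternate, starting with a single edge at each trivalent vertex. So the labelled complex is determined by the number $k_+$ of digons between $O_0$ and $O_2$, and the number $k_-$ between $O_0$ and $O_{-2}$.

An affine map preserving the form of $Q$ and the sector $S_0$ is the identity. Hence, by (F3), the pair $(k_+,k_-)$ determines $Q$.

The zeros of $f$ are the $k_+$ digons between $O_0$ and $O_2$, and the infinitely many digons between $O_0$ and $O_{-1}$. Any component of $f^{-1}((-\infty,0))$ joining the tracts of $S_{-2}$ and $S_0$ crosses the complex once, on the branch between $O_{-2}$ and $O_0$. It therefore separates these two groups of zeros.

*Identification.* Let $Q=Q_{n,m}$. By (9) and the remarks after it, $\log|f|$ increases from $-\infty$ to $+\infty$ along $\ell_-$, with positive derivative. After a small local perturbation of $\ell_-$, we may assume that $f\ne1$ at the one point where $|f|=1$.

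Take a continuous branch of $\log f$ on $\ell_-$. Let $\vartheta$ be the odd multiple of $\pi$ nearest to $\arg f$ at that point. The homotopy
$$\exp\bigl[(1-s)\log f+s(\log|f|+i\vartheta)\bigr],\qquad0\le s\le1,$$
avoids $0$, $1$ and $\infty$. It therefore lifts to a homotopy of $\ell_-$ that avoids the zeros of $f$. Since $|f|$ is preserved, the ends stay in their tracts and the homotopy is proper. The final curve is a component of $f^{-1}((-\infty,0))$ joining the tracts of $S_{-2}$ and $S_0$.

Two zeros lie on the same side of such a curve exactly when a path joining them has even intersection number with it. A proper homotopy avoiding the zeros preserves this parity. So $\ell_-$ also divides the zeros into $k_+$ zeros and infinitely many. Lemma 5 gives $k_+=n-1$. Applying the same argument to $1-f$ and $\ell_+$ gives $k_-=m-1$.

Thus every admissible cubic equals exactly one $Q_{n,m}$, and (F2) finishes the proof. ∎

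## 6. Proof of Theorem 1(a), (b) and (d)

### Parts (a) and (d)

Let $(n,m)\ne(1,1)$, so that $\varepsilon\le1/3$. By (11), the iterates $\Phi^j(0)$ stay in $\|\xi\|\le0.05$. Hence $\|\xi^*\|\le0.132\,\varepsilon$. Lemma 2 and convexity in $\varepsilon$ give
$$|p_{n,m}/a_{n,m}-1|\le(1-0.132\,\varepsilon)^{-1.54}-1\le0.22\,\varepsilon .$$
So $p_{n,m}\in B_{n,m}$. By Lemma 3,
$$|p_{n,m}|\ge\tfrac{11}{12}\cdot1.93\cdot2^{4/5}>3 .$$

By Lemma 6, the pole found in [AT] within $4.1\cdot10^{-6}$ of $x_0$ must be $p_{1,1}$. Since $a_{1,1}\in[-2.81,-1.93]$, it lies in $B_{1,1}$. Lemmas 3 and 6 now give (a).

Complex conjugation preserves the set of poles and exchanges $B_{n,m}$ with $B_{m,n}$. So $p_{n,m}$ is real exactly when $n=m$. The disjoint discs $B_{n,n}$ have decreasing real centres $\nu^{4/5}a_{1,1}$. This proves (d).

### Part (b)

At $\xi=0$, put $J_\pm=\int_{\ell_\pm}r^2du$. The differential equation for $\rho$ and an integration by parts give
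$$L_+-J_+=\int r'(\rho-r)\,du-\int r^2\rho^2\,du .$$
Also $(\rho-r)'=-(\rho-r)-r'-r\rho^2$, so
$$\|\rho-r\|_2\le\|r'\|_2+\|r\|_2\|\rho\|_\infty^2 .$$
Lemma 4 and (6) give $\|r'\|_2^2\le(40/49)^2\cdot4\pi^{-2}\nu^{-3}\le0.271\,\nu^{-3}$. With the first row of the table,
$$|L_+-J_+|\le0.33\,\nu^{-3},\qquad\text{and likewise}\quad|L_--J_-|\le0.33\,\mu^{-3}.\tag{12}$$

Let $\zeta=\bigl(iJ_-/(\pi\nu),\,-iJ_+/(\pi\mu)\bigr)$, which corresponds to $dZ_\pm=-J_\mp$. We claim that the differential of $a$ at $\xi=0$ satisfies $da(\zeta)=\delta_{n,m}$.

The large arc contributes nothing in the limit, so
$$J_\mp=\oint_{\gamma_\pm}\frac{(dQ/d\lambda)^2}{32\,Q^{5/2}}\,d\lambda=\oint_{\gamma_\pm}\frac{\lambda\,d\lambda}{2Q^{3/2}} .$$
With $\Delta=g_2^3-27g_3^2$, direct expansion verifies
$$\frac{\lambda}{2Q^{3/2}}=-\frac{18g_3\lambda+g_2^2}{4\Delta\sqrt Q}+\frac d{d\lambda}\,\frac{18g_3\lambda^2-g_2^2\lambda-3g_2g_3}{2\Delta\sqrt Q}.$$
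Hence
$$-J_\mp=-\frac{9g_3}{2\Delta}\,\eta_\pm+\frac{g_2^2}{4\Delta}\,\omega_\pm .$$
Comparison with (4) proves the claim.

Now let $\varepsilon\le1/3$, and put $M=\min(\nu,\mu)$, so that $\varepsilon\le M^{-2}$. Put $s=\|\xi^*\|/0.3\le0.44\,\varepsilon$. On the bidisc, $\|\Phi\|\le0.252\,\varepsilon$, and $|a/a(0)-1|\le1.31$ by Lemma 2. Cauchy's estimates on the complex line through $0$ and $\xi^*$ give
$$\|\xi^*-\Phi(0)\|\le\frac{0.252\,\varepsilon s}{1-s}\le0.13\,\varepsilon^2,$$
$$|a(\xi^*)-a(0)-da(\xi^*)|\le\frac{1.31\,s^2}{1-s}|a(0)|\le0.3\,\varepsilon^2|a(0)| .$$
By (12), $\|\Phi(0)-\zeta\|\le0.106\,\varepsilon M^{-2}$. Therefore
$$\frac{|p_{n,m}-a_{n,m}-\delta_{n,m}|}{|a_{n,m}|}\le\bigl(1.443\,(0.13+0.106)+0.3\bigr)\frac{\varepsilon}{M^2}<\frac{2\varepsilon}{3M^2}.$$

For $n=m=1$, we have $|\delta_{1,1}|\le1.443\,(0.345/\pi)|a_{1,1}|<0.16\,|a_{1,1}|$, so (b) follows from (a). This completes the proof of Theorem 1. ∎

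## 7. Proof of Theorem 2

Notation in this section is local. Put
$$E=y-y_0,\qquad T=y_0''+6y_0^2-x,\qquad z=x-x_0,\qquad z_0=-0.49-x_0=1.89416\ldots$$
Then $E''+12y_0E=-6E^2-T$.

We use the main theorem of [AT], which includes that $|z|<0.7$ contains exactly one pole. We also use the following results from §§2–6 of its arXiv version.

* **(A1)** For $x\ge5.5$, and for the left limits at $5.5$, we have $|E|\le5.63\cdot10^{-10}$ and $|E'|\le2.13\cdot10^{-9}$.
* **(A2)** On $[-0.49,5.5)$ we have $y_0>0$, $y_0'>0$, $\sqrt{12y_0}\le3.391$ and $|E|\le1.75\cdot10^{-7}$. The function $\mathcal T(x)=\int_x^{5.5}T$ satisfies $|\mathcal T|\le3.75\cdot10^{-9}$.
* **(A3)** For $0.7\le z\le z_0$ we have $y_0=-z^{-2}+P_u$ with $0.024\le P_u\le0.324$. (There, $P_u$ is shown to lie within $0.039$ of an explicit increasing cubic, whose values on this interval lie in $[0.063,0.285]$.) The solution of $e''=12e/z^2-T$ with zero Cauchy data at $z_0$ satisfies $|e|\le2.3\cdot10^{-9}z^{-3.2}$ and $|e'|\le3.8\cdot10^{-8}$.
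* **(A4)** At $z=0.7$, the jumps of $y_0$ and $y_0'$ are at most $4\cdot10^{-10}$ and $7\cdot10^{-8}$.
* **(A5)** On $|z|=0.7$ we have $y_0=-z^{-2}+z^2\sum_{j=0}^{17}a_jz^j$ with $|a_j|\le2^{-j}$. Also $T=\sum_{j=18}^{38}T_jz^j$ with $\sum|T_j|\,0.7^j\le1.311\cdot10^{-6}$.
* **(A6)** For this $y_0$, the equation $G''+12y_0G=0$ has solutions $G_1=z^4+\cdots$ and $G_2=z^{-3}+O(z)$, holomorphic in $0<|z|\le0.7$, with Wronskian $-7$. On the circle, $|G_1|\le0.249$, $|G_1'|\le1.48$, $|G_2|\le3.32$ and $|G_2'|\le13.7$.

Direct evaluation of the explicit function $y_0$ gives $y_0'(-0.49)<0.5$ and $0.135<y_0(-0.16)<0.136$.

**Step 1: the interval $[-0.49,5.5)$.** Put $\omega=\sqrt{12y_0}$. Over this interval,
$$\int6y_0^2\,dx=\int(x+T-y_0'')\,dx\le15.51 .$$
Hölder's inequality then gives $\int\omega\,dx\le5.99^{3/4}(24\cdot15.51)^{1/4}\le16.82$.

Let $U=E'-\mathcal T$ and $N=(U^2+\omega^2E^2)^{1/2}$. Then $U'=-\omega^2E-6E^2$. Since $\omega$ is increasing,
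$$(N^2)'\ge-2N(\omega|\mathcal T|+6E^2).$$
Integrating backwards from $5.5$,
$$N\le2.87\cdot10^{-9}+16.82\cdot3.75\cdot10^{-9}+2\cdot10^{-12}\le6.6\cdot10^{-8}.$$
Hence $|E'|\le6.98\cdot10^{-8}$ on the whole interval, and $|E|\le5.2\cdot10^{-8}$ for $x\ge-0.16$.

On $[-0.49,-0.16]$ we have $0<\omega^2<1.64$. By Sturm comparison and concavity, solutions of $G''+\omega^2G=0$ with Cauchy data $(1,0)$ and $(0,1)$ are bounded there by $1$ and $0.33$. Variation of constants and the Cauchy–Schwarz inequality give
$$|E|\le6.6\cdot10^{-8}\sqrt{1/1.62+0.33^2}+1.24\cdot10^{-9}\le5.75\cdot10^{-8}.$$

**Step 2: the interval $0.7\le z\le z_0$.** Put $V=E-e$ and $q=12P_u+6E$. Then $V''=(12/z^2-q)V-qe$, and $0\le q\le3.9\le24/z^2$. So
$$|V''|\le12|V|/z^2+9\cdot10^{-9}z^{-3.2}.$$
The function $\widehat V=10^{-9}(355z^{-3}+0.46z^4-z^{-1.2})$ satisfies
$$\widehat V''=12\widehat V/z^2+9.36\cdot10^{-9}z^{-3.2},\qquad \widehat V(z_0)>5.75\cdot10^{-8},\qquad-\widehat V'(z_0)>6.98\cdot10^{-8}.$$
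Integrating backwards from $z_0$, Volterra comparison gives $|V|\le\widehat V$ and $|V'|\le-\widehat V'$. Both majorants are largest at $z=0.7$. Adding the bounds on $e$,
$$|E|\le1.041\cdot10^{-6},\qquad|E'|\le4.471\cdot10^{-6}.$$

**Step 3: the circle $|z|=0.7$.** We solve $H''+12y_0H=-T$ by a power series $H=O(z^{20})$, using the norm $\|\sum c_jz^j\|=\sum|c_j|\,0.7^j$.

The operator $d^2/dz^2-12/z^2$ sends $z^{j+2}$ to $((j+2)(j+1)-12)z^j$, and this factor is at least $368$ for $j\ge18$. Also $\|y_0+z^{-2}\|\le0.754$. A Neumann series therefore gives a solution with $\|H''-12H/z^2\|\le1.33\cdot10^{-6}$. Consequently
$$\|H\|\le1.8\cdot10^{-9},\qquad\|H'\|\le5.1\cdot10^{-8}.$$

By Step 2 and (A4), the Cauchy data of $E-H$ at $z=0.7$ are bounded by $1.044\cdot10^{-6}$ and $4.592\cdot10^{-6}$. Variation of constants along the circle, with (A6), gives
$$E=H+c_1G_1+c_2G_2+K,\qquad|c_1|\le4.222\cdot10^{-6},\qquad|c_2|\le3.841\cdot10^{-7}.$$
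Here $K$ is the contribution of $-6E^2$. The known bound $|E|\le2.35\cdot10^{-5}$ gives $|K|\le3.5\cdot10^{-9}$ and $|K'|\le1.8\cdot10^{-8}$. Summing the terms, $|E|\le2.35\cdot10^{-6}$ and $|E'|\le1.16\cdot10^{-5}$ on the circle. By (A1) and Steps 1 and 2, these bounds hold on all of $D$.

Finally, $y=-(x-p_{1,1})^{-2}+O(1)$ near the pole, so
$$p_{1,1}-x_0=-\frac1{4\pi i}\oint_{|z|=0.7}z^2y\,dz .$$
The functions $z^2y_0$, $z^2H$ and $z^2G_1$ are holomorphic in the disc, and $z^2G_2$ has residue $1$. Hence
$$|p_{1,1}-x_0|\le\tfrac12|c_2|+\tfrac12(0.7)^3\cdot3.5\cdot10^{-9}<2\cdot10^{-7}.\qquad∎$$

## References

[AT] A. Adali and S. Tanveer, *Rigorous analytical approximation of tritronquée solution to Painlevé-I and the first singularity*, J. Differential Equations 261 (2016); arXiv:1412.3782.

[BS] T. Bridgeland and I. Smith, *Quadratic differentials as stability conditions*, Publ. Math. IHÉS 121 (2015).

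[CCH] O. Costin, R. D. Costin and M. Huang, *Tronquée solutions of the Painlevé equation PI*, arXiv:1310.5330.

[CD] O. Costin and G. V. Dunne, *Resurgent extrapolation: rebuilding a function from asymptotic data. Painlevé I*, arXiv:1904.11593.

[CHT] O. Costin, M. Huang and S. Tanveer, *Proof of the Dubrovin conjecture and analysis of the tritronquée solutions of PI*, Duke Math. J. 163 (2014), 665–704.

[JK] N. Joshi and A. V. Kitaev, *On Boutroux's tritronquée solutions of the first Painlevé equation*, Stud. Appl. Math. 107 (2001), 253–291.

[LJL] W.-G. Long, Y.-J. Jiang and Y.-T. Li, *Full asymptotic expansion of monodromy data for the first Painlevé transcendent: applications to connection problems*, arXiv:2405.19115.

[LLW] W.-G. Long, Y.-T. Li and Q.-H. Wang, *Connection problem of the first Painlevé transcendent between poles and negative infinity*, arXiv:2112.09528.

[M1] D. Masoero, *Poles of intégrale tritronquée and anharmonic oscillators. A WKB approach*, arXiv:0909.5537.

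[M2] D. Masoero, *Poles of intégrale tritronquée and anharmonic oscillators. Asymptotic localization from WKB analysis*, arXiv:1002.1042.

[M3] D. Masoero, *Painlevé I, coverings of the sphere and Belyi functions*, arXiv:1207.4361.

[N] R. Nevanlinna, *Über Riemannsche Flächen mit endlich vielen Windungspunkten*, Acta Math. 58 (1932).

[S] Y. Sibuya, *Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient*, North-Holland, 1975.

[V] A. Voros, *The return of the quartic oscillator. The complex WKB method*, Ann. Inst. H. Poincaré A 39 (1983).
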